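\documentclass[12pt,leqno]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{\sc Lemma}
\newtheorem{Theorem}{\sc Theorem}
\theoremstyle{definition}
\newtheorem{Definition}{\sc Definition}
\theoremstyle{remark}
\newtheorem{Remark}{\sc Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\V}{\mathfrak{V}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\ve}{\varepsilon}
\newcommand{\ld}{\ldots}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Grass}{Grass}
\DeclareMathOperator{\rank}{rank}

\begin{document}
\title{On invariant subspaces and\\ generic nilpotent algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
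\maketitle

\begin{abstract}
Bahturin and Olshanskii described the generic $n$-generated algebra $P$ in a central primitive class of $c$-step nilpotent algebras over an algebraically closed field, for $n\gg c$. We give a short, self-contained proof of their theorem. It has two parts: generic ideals of the free algebra lie in its annihilator, and all automorphisms and derivations of $P$ are scalar modulo $P^2$. We obtain both from one elementary bound for the dimension of a variety of invariant subspaces. The proof works in every characteristic for $n\ge 48c^2$, and it shows that neither part requires the class to be central.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sI}

How much symmetry does a typical nilpotent algebra have? To make this precise, fix a primitive class $\V$ of $c$-step nilpotent algebras over an algebraically closed field, $c\ge2$, and let $F$ be its free algebra of rank $n$. The $n$-generated algebras of $\V$ are the quotients $F/K$, and the ideals $K$ form an algebraic variety. A property is generic if the exceptions depend on fewer parameters than the whole family.

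The question was answered by Bahturin and Olshanskii \cite{BO}. For finite $p$-groups, a parallel result had been announced by Martin \cite{M} and proved by Helleloid and Martin \cite{HM}, who count normal subgroups of a relatively free group and then count submodules with the help of Hall polynomials. Generic stabilizers on the Grassmann varieties of irreducible modules for simple algebraic groups were determined by Guralnick and Lawther \cite{GL}. For generic $2$-step nilpotent Lie algebras, see also Milentyeva \cite{Mil}.

We give a simpler proof of the main theorem of \cite{BO}, which is Theorem 3 there, and of the results on ideals behind it (Theorems 1, 2 and Proposition 7 there). For $n\ge 48c^2$ we show the following.
\begin{itemize}
\item A generic ideal of $F$ lies in the annihilator $I$ of $F$ (Theorem \ref{tIdeals}).
\item The automorphisms and derivations of $F$ preserving a generic ideal are scalar modulo $F^2$. Those of a generic algebra $P$ are scalar modulo $P^2$ (Theorems \ref{tStab} and \ref{tScalar}).
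\item If $I=F^c$, then a generic algebra has all twelve properties listed in \cite[Theorem 3]{BO}, with one misprinted formula corrected (Theorem \ref{tMain}).
\end{itemize}
In \cite{BO} the bound on $n$ is not explicit, and the second statement is proved for \emph{central} classes, those whose free algebras satisfy $I=F^c$. The results of \cite{BO} on generic quotients, verbal width and finite fields are not considered here.

Our proof rests on one observation. If a subspace $K$ is invariant under a set $\T$ of operators with common kernel $Z$, then
\[
\T K\subset K\subset K+Z,
\]
and both ends of this chain depend only on $K$ modulo $Z$. This bounds the number of parameters of $K$. Taking for $\T$ the multiplications of $F$, we count ideals. Taking for $\T$ one suitable polynomial in an automorphism or a derivation, we count the ideals which it preserves. This replaces the induction along the annihilator series, the computations in Pl\"ucker coordinates, the decomposition into cyclic modules and the division of ideals into classes and cases in \cite{BO}.

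We keep the general plan of \cite{BO}, which is to compare the dimensions of the exceptional sets with that of the middle Grassmann variety of $I$. The idea that an ideal outside $I$ is forced to contain many products is found in \cite{BO}, and for groups in \cite{HM}. Lemma \ref{lExpand} below is a one-step form of \cite[Lemmas 15, 16]{BO}, proved by the classical device of passing to leading terms, and Lemma \ref{lEigen} is a weak variant of \cite[Lemma 17]{BO}. Bounding fixed point sets in terms of the largest eigenspace is a standard approach to generic stabilizers; see \cite{GL,CG}. No result of these papers is assumed.

Section \ref{sFree} collects the standard facts on relatively free algebras, and Section \ref{sEst} gives two linear estimates for them. Invariant subspaces are counted in Section \ref{sAG}. The theorems are proved in Section \ref{sMR}.

\section{Relatively free nilpotent algebras}\label{sFree}

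Throughout, $\F$ is an algebraically closed field of any characteristic, and an algebra is an $\F$-space with a bilinear product. We write $P^k$ for the span of all products of $k$ elements of $P$, with any placement of brackets. A \emph{primitive class} is a class of algebras defined by identities. We fix such a class $\V$ and assume that it is \emph{$c$-step nilpotent}, $c\ge 2$. This means that $P^{c+1}=0$ for all $P\in\V$, and $P^c\ne0$ for some $P\in\V$. The $\V$-free algebra of rank $r$ is denoted by $F_r(\V)$. For the whole paper,
\[
n\ge 48c^2,\qquad F=F_n(\V),
\]
and $x_1,\ld,x_n$ are free generators of $F$. We put
\[
I=\{u\in F\mid uF=Fu=0\},\qquad d=\dim_\F I,\qquad h=\dim_\F F/I .
\]
An automorphism or a derivation of an algebra $P$ is \emph{scalar modulo $P^2$} if it induces a scalar operator on $P/P^2$. Otherwise, as in \cite{BO}, we call it an $NS$-automorphism or an $NS$-derivation.

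The first lemma is well known and goes back mostly to Malcev \cite{AIM}.

\begin{Lemma}\label{lFree}
\begin{enumerate}
\item[\rm(a)] We have $F=\bigoplus_{\mu\in\Z^n}F_\mu$, where $F_\mu$ is spanned by the monomials of multidegree $\mu$ in $x_1,\ld,x_n$. Any map $x_i\mapsto a_i\in F$ extends to a unique derivation of $F$.
\item[\rm(b)] Elements spanning $F$ modulo $F^2$ generate $F$. Elements linearly independent modulo $F^2$ can be included in a free generating set.
\item[\rm(c)] If $\ve,\ve':F\to P$ are epimorphisms, then $\ve'\alpha=\ve$ for some $\alpha\in\Aut F$. Thus $F/K\cong F/L$ if and only if $L=\alpha(K)$ for some $\alpha\in\Aut F$.
\item[\rm(d)] Each automorphism (derivation) of $F/K$ is induced by an automorphism (derivation) of $F$ preserving $K$.
\end{enumerate}
\end{Lemma}

\begin{proof}
(a) Since $\F$ is infinite, evaluation embeds the polynomial algebra $F[t_1,\ld,t_n]$ in a Cartesian power of $F$, so this algebra is in $\V$. The homomorphism $x_i\mapsto t_ix_i$ multiplies $F_\mu$ by $t_1^{\mu_1}\cdots t_n^{\mu_n}$, so the sum of the $F_\mu$ is direct. For the homomorphism $x_i\mapsto x_i+t_1a_i$, the constant term is the identity map and the coefficient of $t_1$ is the required derivation.

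(b) If some elements span $F/F^2$, their products span each $F^k/F^{k+1}$, so they generate $F$. In particular, if $y_1,\ld,y_n$ is a basis modulo $F^2$, then the endomorphism $x_i\mapsto y_i$ is surjective. It is bijective because $\dim_\F F<\infty$.

(c) Let $a_1,\ld,a_k$ be a basis of $P$ modulo $P^2$. The kernel of the induced map $F/F^2\to P/P^2$ is the image of $\Ker\ve$. So by (b) there are free generators $y_1,\ld,y_n$ which $\ve$ sends to $a_1,\ld,a_k,0,\ld,0$. Choose $y_1',\ld,y_n'$ in the same way for $\ve'$, and set $\alpha(y_i)=y_i'$.

(d) Let $\ve:F\to F/K$ be the natural map. For an automorphism $\gamma$, apply (c) to $\gamma\ve$ and $\ve$. For a derivation $\gamma$, use (a) to find $\delta\in\Der F$ such that $\ve\delta$ and $\gamma\ve$ agree on the generators. By the Leibniz rule they agree everywhere.
\end{proof}

Some product of $c$ elements is nonzero in some algebra of $\V$. We fix the multilinear monomial $w$ of degree $c$ with the same placement of brackets. Then $w$ is nonzero on any $c$ distinct free generators of $F$. Comparing multidegrees and using Lemma \ref{lFree}(b), we get:
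\begin{equation}\label{eW}
\parbox{0.85\textwidth}{if $y_1,\ld,y_k$ are linearly independent modulo $F^2$, then the elements $w(y_{j_1},\ld,y_{j_c})$, $j_1<\cdots<j_c$, are linearly independent.}
\end{equation}
In particular, no element outside $F^2$ annihilates $F$, so
\[
F^c\subset I\subset F^2 .
\]
The ideal $I$ is invariant under automorphisms. It is also invariant under every derivation $\delta$, since $\delta(u)v=\delta(uv)-u\delta(v)=0$ for $u\in I$, $v\in F$, and similarly on the other side.

Choose a vector space complement $C$ to $I$ in $F$. Let $\A$ be the space of tuples $a=(a_1,\ld,a_n)$ with $a_i\in C$; its dimension is $nh$. Denote by $\alpha_a$ the endomorphism, and by $\delta_a$ the derivation, extending $x_i\mapsto a_i$.

\begin{Lemma}\label{lParam}
Every automorphism (derivation) $T$ of $F$ acts on $I$ and on $F/F^2$ in the same way as some automorphism $\alpha_a$ (some derivation $\delta_a$), $a\in\A$.
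\end{Lemma}

\begin{proof}
Take $a_i\equiv T(x_i)$ modulo $I$. Then $T$ agrees with $\alpha_a$ (with $\delta_a$) modulo $I$ on all of $F$. Since $I$ annihilates $F$, the two maps coincide on products. It remains to recall that $I\subset F^2$. The map $\alpha_a$ is invertible by Lemma \ref{lFree}(b).
\end{proof}

\section{Two linear estimates}\label{sEst}

\begin{Lemma}\label{lExpand}
Let $M\supset I$ be a subspace of $F$, and $s=\dim_\F M/I$. Then
\[
\dim_\F(MF+FM)\ge\Bigl(1+\frac{n}{3c}\Bigr)s .
\]
Consequently,
\begin{equation}\label{eH}
n^2\le nh\le 3cd .
\end{equation}
\end{Lemma}

\begin{proof}
Order $\Z^n$ lexicographically. For a subspace $U\subset F$, let $U_\mu\subset F_\mu$ consist of the $\mu$-components of those elements of $U$ which have no components of greater multidegree. These spaces are the factors of a filtration of $U$, so $\dim_\F U=\sum_\mu\dim_\F U_\mu$.

Put $L=MF+FM$, and let $e_j$ be the multidegree of $x_j$. The order is invariant under translations, so $u\mapsto(ux_j,\,x_ju)$ maps $M_\mu$ to $L_{\mu+e_j}\oplus L_{\mu+e_j}$. Suppose that $\mu_j=0$ and $u$ is in the kernel of this map. Since $u$ does not involve $x_j$, we can substitute any element of $F$ for $x_j$ in $ux_j=x_ju=0$. Hence $u\in I\cap F_\mu\subset I_\mu$, and
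\[
0\le\dim_\F M_\mu-\dim_\F I_\mu\le 2\dim_\F L_{\mu+e_j}\qquad\text{whenever }\mu_j=0 .
\]
Sum over all pairs $(\mu,j)$ with $F_\mu\ne0$ and $\mu_j=0$. A nonzero monomial involves at most $c$ generators. Therefore each $\mu$ occurs at least $n-c$ times, and each nonzero $L_\nu$ occurs at most $c$ times. This gives $(n-c)s\le 2c\dim_\F L$, and $\frac{n-c}{2c}\ge1+\frac n{3c}$ because $n\ge 9c$.

For $M=F$ we get $(1+\frac n{3c})h\le\dim_\F F=d+h$, that is, $nh\le3cd$. Finally, $h\ge n$ because $I\subset F^2$.
\end{proof}

\begin{Lemma}\label{lEigen}
Let $T$ be an $NS$-automorphism or an $NS$-derivation of $F$. Then for every $\lambda\in\F$ the rank of $T-\lambda$ on $I$ is at least $n-2$.
\end{Lemma}

\begin{proof}
Some nonzero vector of $F/F^2$ is not an eigenvector of $T$. So there are free generators $y_1,\ld,y_n$ with $T(y_1)=y_2$. Let $\pi_k$ be the endomorphism which kills $y_k$ and fixes the other $y_i$. Let $S$ run through the subsets of size $c-1$ in $\{3,\ld,n\}$; there are at least $n-2$ of them. Write $y_S$ for the list of the $y_j$, $j\in S$, in increasing order of $j$.

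If $T$ is a derivation, the Leibniz rule gives
\[
\pi_1(T-\lambda)\,w(y_1,y_S)=w(y_2,y_S).
\]
If $T$ is an automorphism, then
\[
\pi_2(T-\lambda)\,w(y_2,y_S)=w(z_2,z_S),\qquad\text{where } z_i=\pi_2T(y_i).
\]
Here $z_2,\ld,z_n$ are linearly independent modulo $F^2$, because $\pi_2T$ has rank $n-1$ on $F/F^2$ and kills $y_1$. In both cases the right hand sides are linearly independent by (\ref{eW}), and $T-\lambda$ has been applied to elements of $F^c\subset I$.
\end{proof}

\section{Varieties of invariant subspaces}\label{sAG}

\subsection{Dimensions and generic properties}

We write $\dim$ for the dimension of a constructible set, keeping $\dim_\F$ for vector spaces. We use the following textbook facts (see \cite[Chapter 1]{Sh} and \cite[\S\S 1--4, 8]{Hum}).
\begin{itemize}
\item If $\dim_\F W=e$, then the variety $\Grass(m,W)$ of $m$-dimensional subspaces of $W$ is irreducible of dimension $m(e-m)$. So the variety of all subspaces of $W$, the disjoint union over $m$, has dimension $\lfloor e^2/4\rfloor$. This value is attained only for $m=\lfloor e/2\rfloor$ and $m=\lceil e/2\rceil$.
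\item The image of a constructible set under a morphism is constructible, of no greater dimension. If all fibers of a morphism $\X\to\Y$ have dimension at most $b$, then $\dim\X\le\dim\Y+b$.
\item For an action of an algebraic group, the dimension of an orbit is the codimension of the stabilizer. The union of the orbits of a given dimension is locally closed.
\end{itemize}

The ideals of $F$ form a closed subset $\J$ in the variety of all subspaces of $F$, and $G=\Aut F$ acts on $\J$. By Lemma \ref{lFree}(c), the set of orbits $\J/G$ is the set $\V_n$ of isomorphism classes of $n$-generated algebras in $\V$. For a $G$-stable constructible set $\X\subset\J$, let $\X_k$ be the union of its $k$-dimensional orbits, and put
\begin{equation}\label{eMod}
\dim\X/G=\max_k\,(\dim\X_k-k).
\end{equation}

\begin{Definition}\label{dGeneric}
A property of ideals of $F$ is \emph{generic} if the ideals without it lie in a constructible set $\X$ with $\dim\X<\dim\J$. A property of algebras is \emph{generic} in $\V_n$ if the ideals $K$ for which $F/K$ lacks it lie in a $G$-stable constructible set $\X$ with $\dim\X/G<\dim\J/G$.
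\end{Definition}

\begin{Remark}
This is the notion used in \cite{BO}, where $\J/G$ is treated as a variety. In general a set of orbits $\X/G$ is only a finite disjoint union of quotient varieties, by Rosenlicht's theorem \cite{Ros}, and (\ref{eMod}) is the largest of their dimensions. This number is known as the modality, or the number of parameters. We use nothing but formula (\ref{eMod}).
\end{Remark}

\subsection{The basic count}

For a set $\T$ of linear operators and a subspace $K$, put $\T K=\sum_{T\in\T}T(K)$.

\begin{Lemma}\label{lCount}
Let $\T$ be a set of operators on a finite-dimensional space $W$, with common kernel $Z$. Put $z=\dim_\F Z$ and $\rho=\dim_\F W/Z$. Suppose the set of $\T$-invariant subspaces $K$ with $\dim_\F(K+Z)/Z=s$ and $\dim_\F\T K=t$ is nonempty. Then $t\le z+s$, and the dimension of this set is at most
\[
s(\rho-s)+\frac{(z+s-t)^2}{4}.
\]
\end{Lemma}

\begin{proof}
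Consider the variety of pairs of subspaces $(M,K)$ such that
\[
Z\subset M,\qquad\dim_\F M/Z=s,\qquad\dim_\F\T M=t,\qquad\T M\subset K\subset M .
\]
Every $K$ in our set occurs in such a pair, with $M=K+Z$, because $\T M=\T K\subset K$. The subspace $M$ varies in $\Grass(s,W/Z)$, which has dimension $s(\rho-s)$. For fixed $M$, the possible $K$ form the variety of all subspaces of $M/\T M$, and $\dim_\F M/\T M=z+s-t$.
\end{proof}

\begin{Lemma}\label{lOne}
Let $T$ be an operator on a space of dimension $e$, and suppose that $\rank(T-\lambda)\ge r>0$ for all $\lambda\in\F$. Then the variety of $T$-invariant subspaces has dimension at most $e^2/4-re/8$.
\end{Lemma}

\begin{proof}
Let $\lambda_1,\ld,\lambda_e$ be the eigenvalues of $T$ with multiplicities, and let $T_j=(T-\lambda_1)\cdots(T-\lambda_j)$. As $j$ runs from $0$ to $e$, the rank of $T_j$ falls from $e$ to $0$, by at most $e-r$ at each step. So for some $j$ the rank $\rho$ of $T_j$ satisfies
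\[
r/2\le\rho\le e-r/2 .
\]
A $T$-invariant subspace is $T_j$-invariant. Apply Lemma \ref{lCount} to $\T=\{T_j\}$. For a single operator we have $t=s$, so the dimension in question is at most
\[
\frac{\rho^2}{4}+\frac{(e-\rho)^2}{4}=\frac{e^2}{4}-\frac{\rho(e-\rho)}{2}.
\]
Both $\rho$ and $e-\rho$ are at least $r/2$, and one of them is at least $e/2$.
\end{proof}

\section{Main results}\label{sMR}

We keep the assumption $n\ge48c^2$ and put $\Delta=\lfloor d^2/4\rfloor$. Every subspace of $I$ is an ideal, and these ideals form a variety of dimension $\Delta$. By (\ref{eH}),
\begin{equation}\label{eGap}
\frac{d^2}{4}-(3c+1)d<\Delta-nh\le\Delta-n^2 .
\end{equation}

\subsection{Ideals outside the annihilator}

\begin{Theorem}\label{tIdeals}
Let $\cN$ be the set of ideals of $F$ not contained in $I$. Then $\dim\J=\Delta$ and
\[
\dim\cN<\dim\J-nh\le\dim\J-n^2 .
\]
In particular, a generic ideal lies in $I$ and has dimension $\lfloor d/2\rfloor$ or $\lceil d/2\rceil$.
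\end{Theorem}

\begin{proof}
Let $\T$ be the set of left and right multiplications by elements of $F$. Its invariant subspaces are the ideals, and its common kernel is $I$. Consider the ideals $K\in\cN$ with given values of $s=\dim_\F(K+I)/I\ge1$ and $t=\dim_\F(KF+FK)$. Lemma \ref{lExpand}, applied to $M=K+I$, and Lemma \ref{lCount} give
\[
16cs\le\frac{ns}{3c}\le t-s\le d .
\]
Also $h\le d$ by (\ref{eH}). By Lemma \ref{lCount}, these ideals form a set of dimension at most
\[
sh+\frac{(d-(t-s))^2}{4}\le sd+\frac{d(d-16cs)}{4}=\frac{d^2}{4}-(4c-1)sd\le\frac{d^2}{4}-(3c+1)d .
\]
There are finitely many pairs $(s,t)$, so the theorem follows from (\ref{eGap}).
\end{proof}

\subsection{Ideals with nonscalar symmetries}

Let $\B\subset\J$ consist of the ideals in $\cN$ and of all ideals invariant under some $NS$-automorphism or some $NS$-derivation of $F$. This set is $G$-stable.

\begin{Theorem}\label{tStab}
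The set $\B$ is constructible, and
\[
\dim\B<\dim\J-nh\le\dim\J-n^2 .
\]
In particular, all automorphisms and derivations of $F$ preserving a generic ideal are scalar modulo $F^2$.
\end{Theorem}

\begin{proof}
Consider the variety of pairs $(a,K)$, where $a\in\A$, the map $\alpha_a$ is an $NS$-automorphism, and $K$ is an $\alpha_a$-invariant subspace of $I$. Consider also the variety defined in the same way with the $NS$-derivations $\delta_a$. By Lemma \ref{lParam}, the set $\B\setminus\cN$ is the union of their images under $(a,K)\mapsto K$. So $\B$ is constructible.

Now project either variety to $\A$, which has dimension $nh\le3cd$. By Lemmas \ref{lEigen} and \ref{lOne}, every fiber has dimension at most $d^2/4-(n-2)d/8$. Since $n-2\ge48c+8$, we obtain
\[
\dim(\B\setminus\cN)\le3cd+\frac{d^2}{4}-(6c+1)d=\frac{d^2}{4}-(3c+1)d .
\]
It remains to use (\ref{eGap}) and Theorem \ref{tIdeals}.
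\end{proof}

\subsection{Passing to algebras}

\begin{Theorem}\label{tScalar}
Let $\V$ be any $c$-step nilpotent primitive class, $c\ge2$, and let $n\ge48c^2$. A generic algebra of $\V_n$ has the form $P=F/K$ with $K\notin\B$. For every such $P$, all automorphisms and all derivations are scalar modulo $P^2$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lParam}, the orbit of a subspace of $I$ is the image of an open subset of $\A$, so its dimension is at most $nh$. By (\ref{eMod}) and Theorem \ref{tStab},
\[
\dim\J/G\ge\Delta-nh>\dim\B\ge\dim\B/G .
\]
If $K\notin\B$, then $K\subset I\subset F^2$, so $P/P^2=F/F^2$. An $NS$-automorphism or an $NS$-derivation of $P$ would lift by Lemma \ref{lFree}(d) to one of $F$ preserving $K$, contrary to $K\notin\B$.
\end{proof}

In the central case everything else follows quickly. We need the equality $I=F^c$ only in the given rank $n$, and we number the claims as in \cite[Theorem 3]{BO}.

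\begin{Theorem}\label{tMain}
Let $\V$ be a $c$-step nilpotent primitive class, $c\ge2$, and let $n\ge48c^2$. Suppose that $I=F^c$, so that $d=\dim_\F F^c$. Then $\dim\V_n=\lfloor d^2/4\rfloor-n^2+1$, and a generic algebra $P$ of $\V_n$ has the following properties.
\begin{enumerate}
\item[\rm(i)] $P/P^c\cong F/F^c$. This is the free algebra of rank $n$ in the class of all $R\in\V$ with $R^c=0$.
\item[\rm(ii)] $\dim_\F P=\dim_\F F-m$, where $m=d/2$ for even $d$, and $m=(d\pm1)/2$ for odd $d$.
\item[\rm(iii)] $F_r(\V)$ embeds in $P$ for all $r\le n/2$, in particular for all $r\le\sqrt n$. The primitive class generated by $P$ is $\V$.
\item[\rm(iv)] For any $n$ generators $a_1,\ld,a_n$ of $P$, the degree in $a_1,\ld,a_n$ defines a grading of $P$.
\item[\rm(v)] All automorphisms of $P$ are scalar modulo $P^2$. For any generators $a_1,\ld,a_n$ and any $\lambda\ne0$, some automorphism sends each $a_i$ to $\lambda a_i$.
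\item[\rm(vi)] All derivations of $P$ are scalar modulo $P^2$. For any generators $a_1,\ld,a_n$ and any $\lambda$, some derivation sends each $a_i$ to $\lambda a_i$.
\item[\rm(vii)] The algebraic group $\Aut P$ is the semidirect product of a normal subgroup, nilpotent of class $c-1$, and $\F^*$. It is solvable, of dimension $n(\dim_\F P-n)+1$.
\item[\rm(viii)] The Lie algebra $\Der P$ is the semidirect sum of an ideal, nilpotent of class $c-1$, and $\F$. It is solvable, of dimension $n(\dim_\F P-n)+1$.
\item[\rm(ix)] Let $c=2$ and $P=R\oplus P^2$ as a vector space. Then $\Aut P$ consists of the ``default'' maps $x+y\mapsto\lambda x+f(x)+\lambda^2y$, where $x\in R$, $y\in P^2$, $\lambda\in\F^*$, and $f:R\to P^2$ is linear.
\item[\rm(x)] In the notation of {\rm(ix)}, $\Der P$ consists of the maps $x+y\mapsto\lambda x+f(x)+2\lambda y$ with $\lambda\in\F$.
\item[\rm(xi)] The least number of defining relations for $P$ in $\V$ is $m$.
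\item[\rm(xii)] $\dim_\F P^c/\dim_\F P>1-9c/n$, and all subspaces of $P^c$ are characteristic ideals of $P$.
\end{enumerate}
\end{Theorem}

\begin{Remark}
The formula printed in claim (xi) of \cite[Theorem 3]{BO} is $\dim_\F F-m$, repeating claim (ii). This is a misprint: the proof given there identifies the number of relations with $\dim_\F K=m$, as we do.
\end{Remark}

\begin{proof}
Let $y_1,\ld,y_n$ be free generators of $F$, let $\lambda\in\F$ and $b_1,\ld,b_n\in F^2$. Then
\begin{equation}\label{eScal}
\parbox{0.85\textwidth}{the endomorphism extending $y_i\mapsto\lambda y_i+b_i$ acts on $F^c$ as the scalar $\lambda^c$, and the derivation extending this map acts as $c\lambda$.}
\end{equation}
So for $K\notin\B$ the stabilizer of $K$ in $G$ consists exactly of the automorphisms which are scalar modulo $F^2$. This subgroup is the kernel of the surjection $G\to\mathrm{PGL}(n)$, so all orbits outside $\B$ have dimension $n^2-1$. Since $\dim\B<\Delta-n^2$, formula (\ref{eMod}) gives $\dim\J/G=\Delta-n^2+1$. It also gives $\dim\X/G<\dim\J/G$ for every $G$-stable constructible $\X$ with $\dim\X<\Delta$.

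Let $\ell=\lfloor n/2\rfloor$, and let $E\cong F_\ell(\V)$ be the subalgebra generated by $x_1,\ld,x_\ell$. An automorphism takes $E$ to the subalgebra generated by $x_{\ell+1},\ld,x_{2\ell}$, which meets $E$ in zero. Hence $\dim_\F(E\cap F^c)\le\lfloor d/2\rfloor$. Therefore, for $m=\lfloor d/2\rfloor$ and $m=\lceil d/2\rceil$, the condition $K\cap E=0$ defines a nonempty open subset of the irreducible variety $\Grass(m,F^c)$. Let $\cO$ be the union of all $G$-translates of these subsets. Then the complement of $\cO\setminus\B$ in $\J$ is $G$-stable, constructible and of dimension less than $\Delta$. So it suffices to prove (i)--(xii) for $P=F/K$, where
\[
K\subset F^c,\qquad K\notin\B,\qquad\dim_\F K=m,\qquad K\cap E=0 .
\]
Claims (i) and (ii) are now immediate.

\medskip
\noindent\textit{Proof of} (iii). The algebra $E$ embeds in $P$. Since $\F$ is infinite, the identities of $P$ are sums of multihomogeneous identities of $P$. Those of degree greater than $c$ hold in $\V$. The others involve at most $c\le\ell$ variables and vanish on the free generators of $E$, so they hold in $\V$ as well.

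\medskip
\noindent\textit{Proof of} (iv). Any $n$ generators $a_i$ of $P$ form a basis of $P/P^2=F/F^2$, so they lift to free generators $y_i$ of $F$. In the grading of $F$ by the degree in the $y_i$, the ideal $K$ lies in the top component $F^c$. Thus the grading passes to $P$.

\medskip
\noindent\textit{Proof of} (v), (vi), (ix) \textit{and} (x). Lift the $a_i$ in the same way. By (\ref{eScal}), every map
\begin{equation}\label{eAll}
a_i\mapsto\lambda a_i+b_i,\qquad\lambda\in\F,\quad b_1,\ld,b_n\in P^2,
\end{equation}
extends to a derivation of $P$ acting on $P^c$ as $c\lambda$. If $\lambda\ne0$, it also extends to an automorphism acting on $P^c$ as $\lambda^c$. By Theorem \ref{tScalar}, there are no other derivations or automorphisms. This gives (v) and (vi). For $c=2$, taking for the $a_i$ a basis of $R$, we get (ix) and (x).

\medskip
\noindent\textit{Proof of} (vii) \textit{and} (viii). The parameters in (\ref{eAll}) give the dimensions. The parameter $\lambda$ defines homomorphisms $\Aut P\to\F^*$ and $\Der P\to\F$, which are split by the maps with all $b_i=0$. Let $Q$ be the kernel of either of them. It acts trivially on the $c$ factors $P^k/P^{k+1}$, so it is nilpotent of class at most $c-1$.

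To see that the class is exactly $c-1$, let $a_i$ be the image of $x_i$. Let $u$ be a multilinear monomial of degree $k$, $2\le k\le c$, in some of $a_2,\ld,a_n$. Denote by $\tau(u)\in Q$ the automorphism adding $u$ to $a_1$ and fixing the other $a_i$, or the derivation sending $a_1$ to $u$ and killing the other $a_i$. If $k>2$, pick a subproduct $a_pa_q$ of $u$ and replace it by a generator $a_j\ne a_1$ not occurring in $u$. This gives a monomial $v$ of degree $k-1$. Let $\sigma\in Q$ be defined like $\tau$, with $a_j$ and $a_pa_q$ in place of $a_1$ and $u$. Evaluation on the generators shows that $\tau(u)=\sigma\tau(v)\sigma^{-1}\tau(v)^{-1}$ for automorphisms, and $\tau(u)=[\sigma,\tau(v)]$ for derivations. By induction, $\tau(u)$ lies in the $(k-1)$st term of the lower central series of $Q$. Now take $u=w(a_2,\ld,a_{c+1})$, which is nonzero because $K\cap E=0$.

\medskip
\noindent\textit{Proof of} (xi). A subset of $K\subset I$ generates $K$ as an ideal if and only if it spans $K$. So the presentation $F/K$ needs exactly $m$ relations. Any other epimorphism from a $\V$-free algebra onto $P$ lifts to a homomorphism into $F$, which is surjective by Lemma \ref{lFree}(b). It maps any set of defining relations to a set generating the ideal $K$, so fewer than $m$ relations never suffice.

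\medskip
\noindent\textit{Proof of} (xii). We have $\dim_\F P>\dim_\F P^c=d-m\ge d/3$, while $\dim_\F P/P^c=h\le3cd/n$ by (\ref{eH}). Hence $h/\dim_\F P<9c/n$. Finally, $P^c$ annihilates $P$, and all automorphisms and derivations act on $P^c$ by scalars.
\end{proof}

\end{document}
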